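\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large A short proof of the Horowitz--Shelah theorem\\ on $\theta$-mad families}

\bigskip
\textbf{\small Abstract}

{\small Horowitz and Shelah used a Laver-indestructible supercompact cardinal
$\theta$ to obtain a model of $ZF+DC_{\theta}$ without $\theta$-mad families.
We give a short proof of the full form of their theorem, using a symmetric
extension by one explicitly defined forcing notion.}
\end{center}

\textbf{\large Introduction}

Mathias [Ma] showed, assuming a Mahlo cardinal, that $ZF+DC$ does not prove the
existence of infinite mad families. T\"ornquist [To] reduced the assumption to an
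inaccessible, and Horowitz and Shelah [HwSh:1090] removed it. They then turned
to uncountable cardinals, first for $\Sigma^1_1$ families in [HwSh:1145] and then
for arbitrary families in [HwSh:1168]. The relevant notion is the following.

\textbf{Definition 1:} Let $\theta$ be a regular cardinal. We call
$\cA\subseteq[\theta]^{\theta}$ \emph{$\theta$-almost disjoint} if any two of its
members have intersection of size $<\theta$. We call it \emph{$\theta$-mad} if,
in addition, for every $X\in[\theta]^{\theta}$ there is $A\in\cA$ with
$|A\cap X|=\theta$. As usual, families of size $<\theta$, such as $\{\theta\}$,
are not counted as $\theta$-mad.

A supercompact cardinal $\theta$ is \emph{Laver-indestructible} if it remains
supercompact after every $(<\theta)$-directed closed forcing ([La]). We shall
reprove the main result of [HwSh:1168]:

\textbf{Theorem 2:} Let $\theta$ be a Laver-indestructible supercompact cardinal
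and let $\kappa>\theta$ be regular. There are a generic extension $V[G]$ and a
transitive model $V_1$, with $V\subseteq V_1\subseteq V[G]$, such that:

a. $V_1$ satisfies $ZF+DC_{<\kappa}$ and has no $\theta$-mad families.

b. $V_1$ and $V$ have the same cardinals and the same $H(\theta)$.

The original statement also fixes a cardinal $\lambda=\lambda^{<\kappa}$. It does
not occur in the conclusion, and we shall not need it.

The proof in [HwSh:1168] first forces with a partial order whose conditions are
iterations, and then forces with the resulting generic iteration. It relies on
the preservation of a strong form of the $\theta^+$-cc, and on closing-off
arguments that reflect both the madness of a family and an ultrafilter to an
intermediate model. None of these steps appears below. We attach a forcing
notion $\PP_z$ to each set of ordinals $z$, by recursion on $|z|$, treating the
elements of $z$ as labels. Conditions are sets ordered by inclusion, and every
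upper bound we need is a union. Automorphisms come from permuting the labels.
The ultrafilter is chosen inside the intermediate model, so nothing has to be
reflected.

The strategy of the final argument is due to Horowitz and Shelah: diagonalize an
ultrafilter that avoids the family, and compare a member of the family with an
independent copy of it. Claim 7 is a form of the standard mutual genericity
argument, and it takes the place of Claims 10 and 11 of [HwSh:1168] (see also
Subclaim 4 of [HwSh:1090]). An ultrafilter built from $\theta$ members of the
family is used in [HwSh:1145]. Our forcing is a non-linear iteration of
Mathias-type forcings with restricted memory. Such iterations go back to Hechler
[He] and Shelah [Sh:700], and a general theory of homogeneous ones is developed in
[Sh:1257]. The preservation of $DC_{<\kappa}$ is folklore (see [Ka]), and we
include its proof. What we contribute is Definition 4 and the shortening that it
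permits. Apart from basic forcing theory, we quote only the $\Delta$-system lemma
and the fact that symmetric extensions satisfy $ZF$.

\bigskip
\textbf{\large Proof of the main result}

By a \emph{measure} we mean a $\theta$-complete nonprincipal ultrafilter on
$\theta$. The following is all that we use from the assumptions of Theorem 2.

\textbf{Hypothesis 3:} $\theta=\theta^{<\theta}$ is regular, $\kappa>\theta$ is
regular, and every $(<\theta)$-directed closed forcing forces that there is a
measure.

Let $\mu=\aleph_{\kappa}$, and call $x\subseteq\mu$ \emph{small} if $|x|<\mu$.
Since $\mu$ is a limit cardinal of cofinality $\kappa$, a union of fewer than
$\kappa$ small sets is small, and every small set is contained in a small set of
larger cardinality.

A \emph{canonical} name for a subset of $\theta$ is a set of pairs
$(\check\xi,p)$ with $\xi<\theta$ and $p$ a condition. A canonical name for a
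family of subsets of $\theta$ is a set of pairs $(\dot B,p)$ with $\dot B$
canonical. For a given forcing the canonical names form a set, and every name for
such an object is equivalent to a canonical one.

\textbf{Definition 4:} For $z\subseteq\mu$ we define a set of indices $T_z$ and a
forcing notion $\PP_z$, by recursion on $|z|$.

a. $T_z$ is the set of triples $t=(x,y,\dot U)$ such that
$x\subseteq y\subseteq z$, $|x|<|y|<\mu$, and $\dot U$ is a canonical
$\PP_x$-name which $\PP_x$ forces to be a measure. (As $|x|<|z|$, $\PP_x$ is
already defined.)

b. Let $t=(x,y,\dot U)\in T_z$. A \emph{point} with index $t$ is a pair $(t,\xi)$
with $\xi<\theta$. A \emph{promise} with index $t$ is a pair $(t,\dot B)$, where
$\dot B$ is a canonical $\PP_x$-name and $\Vdash_{\PP_x}\dot B\in\dot U$.

c. A condition in $\PP_z$ is a set $p$ of fewer than $\theta$ points and promises,
with indices in $T_z$, such that:
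\begin{itemize}
\item[$(*)$] if $p$ contains a point $(t,\xi)$ and a promise $(t,\dot B)$, where
$t=(x,y,\dot U)$, then some $r\in\PP_x$ satisfies $r\subseteq p$ and
$r\Vdash_{\PP_x}\xi\in\dot B$.
\end{itemize}
We call such an $r$ a \emph{witness}. A condition $q$ extends $p$ if
$p\subseteq q$.

d. Let $\PP=\PP_{\mu}$. For $p\in\PP$, let $p\res z$ consist of the members of $p$
whose index is in $T_z$.

Each index $t$ will give a generic set $X_t$. The point $(t,\xi)$ says that
$\xi\in X_t$, and the promise $(t,\dot B)$ says that $X_t\subseteq\dot B$.

The set $z$ enters the definition only through the requirement $y\subseteq z$.
Hence $T_z\cap T_{z'}=T_{z\cap z'}$ and $\PP_z=\{p\in\PP:p=p\res z\}$. If
$t=(x,y,\dot U)\in T_z$, then $T_x\subseteq T_z$ and $t\notin T_x$. Every
condition belongs to $\PP_z$ for a small $z$, namely the union of the sets $y$ in
its indices.

\textbf{Claim 5:} Let $z\subseteq\mu$.

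a. If $p\in\PP$, then $p\res z\in\PP_z$. If moreover
$p\res z\subseteq r\in\PP_z$, then $p\cup r\in\PP$. Consequently, $\PP_z$ is a
complete subforcing of $\PP$.

b. $\PP_z$ is $(<\theta)$-directed closed.

c. $\PP$ satisfies the $\theta^+$-cc.

\textbf{Proof:} A witness for an index in $T_z$ has all its indices in $T_z$, so
$p\res z\in\PP_z$. For the rest, note that a union of fewer than $\theta$
conditions is a condition, provided that each point and promise in it with the
same index lie together in one of these conditions.

In (a), such a pair lies in $r$ if its index is in $T_z$, and in $p$ otherwise.
In (b), the proviso holds for any directed family.

For (c), take $\theta^+$ conditions. By the $\Delta$-system lemma and
$\theta^{<\theta}=\theta$, we may assume that their sets of indices form a
$\Delta$-system with root $d$, and that they all have the same points with index
in $d$. Let $p,q$ be two of them. If a point of $p$ and a promise of $q$ have the
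same index, then this index is in $d$, so the point also belongs to $q$. The same
holds with $p$ and $q$ exchanged, so $p\cup q\in\PP$. $\square$

In the next two claims, $G\subseteq\PP$ is any generic set over $V$. We write
$G_z=G\cap\PP_z$, which is generic for $\PP_z$.

\textbf{Claim 6:} Let $t=(x,y,\dot U)\in T_{\mu}$ and
$X_t=\{\xi<\theta:(t,\xi)\in\bigcup G\}$. Then $|X_t|=\theta$, and
$|X_t\setminus B|<\theta$ for every $B\in\dot U[G_x]$.

\textbf{Proof:} Let $p\in\PP$ and $\gamma<\theta$. There are fewer than $\theta$
names $\dot B$ with $(t,\dot B)\in p$, so $\PP_x$ forces their intersection to be
in $\dot U$, hence unbounded. Choose $\xi>\gamma$ and $r\in\PP_x$ extending
$p\res x$ such that $r$ forces $\xi\in\dot B$ for all of them. By Claim 5(a),
$p\cup r\in\PP$. Since $t\notin T_x$, $r$ has no promises with index $t$. So
$p\cup r\cup\{(t,\xi)\}$ is a condition, with $r$ as the witness for the new
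pairs. By density, $X_t$ is unbounded.

Now let $B\in\dot U[G_x]$. It has a $\PP_x$-name $\dot B$ which is forced to be in
$\dot U$: take any name for $B$, and replace its value by $\theta$ whenever that
value is not in $\dot U$. Given $p\in\PP$, choose $\gamma<\theta$ above every
$\xi$ with $(t,\xi)\in p$, and let $\dot C$ be a canonical $\PP_x$-name for
$\dot B\cup\gamma$. Then $p\cup\{(t,\dot C)\}$ is a condition, with $\emptyset$ as
the witness for the new pairs. By density, for some $\gamma$ such a promise
$(t,\dot C)$ lies in $\bigcup G$. If $\xi\in X_t$, then some member of $G$ contains
both $(t,\xi)$ and $(t,\dot C)$, and its witness belongs to $G_x$. Thus
$X_t\subseteq\dot C[G_x]=B\cup\gamma$. $\square$

\textbf{Claim 7:} Let $z,z'\subseteq\mu$ and $x=z\cap z'$. If $A\in V[G_z]$ and
$A'\in V[G_{z'}]$ are disjoint subsets of $\theta$, then there is $B\in V[G_x]$
such that $A\subseteq B\subseteq\theta\setminus A'$.

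\textbf{Proof:} Take a $\PP_z$-name $\dot A$ for $A$, a $\PP_{z'}$-name $\dot A'$
for $A'$, and $q\in G$ forcing that they are disjoint. In $V[G_x]$, let $B$ be the
set of $\xi<\theta$ for which some $r\in\PP_z$ satisfies
\[
q\res z\subseteq r,\qquad r\res x\in G_x,\qquad r\Vdash\xi\in\dot A .
\]
For $\xi\in A$ there is such an $r$ in $G_z$, so $A\subseteq B$.

Suppose that $\xi\in B\cap A'$, and let $r$ be as displayed. By Claim 5(a),
$q\cup r\in\PP$. Since $T_z\cap T_{z'}=T_x$, we have
$(q\cup r)\res z'=(q\res z')\cup(r\res x)$. Both parts belong to $G_{z'}$, so some
$r'\in G_{z'}$ extends both and forces $\xi\in\dot A'$. By Claim 5(a) again,
$q\cup r\cup r'$ is a condition. It extends $q$ and forces
$\xi\in\dot A\cap\dot A'$, which is impossible. $\square$

We turn to the symmetries of $\PP$ and the model that they determine.

\textbf{Definition 8:} a. Let $\pi$ be a permutation of $\mu$. By recursion on
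$|z|$, it induces an isomorphism from $\PP_z$ onto $\PP_{\pi[z]}$, also denoted by
$\pi$. For $t=(x,y,\dot U)\in T_z$ we set
\[
\pi t=(\pi[x],\pi[y],\pi\dot U),\qquad \pi(t,\xi)=(\pi t,\xi),\qquad
\pi(t,\dot B)=(\pi t,\pi\dot B),
\]
and we apply $\pi$ to a condition elementwise. Here $\pi$ acts on $\PP_x$-names
through the isomorphism $\PP_x\to\PP_{\pi[x]}$ that is already defined. That
isomorphism preserves canonical names and the forcing relation, so indices,
points, promises and witnesses correspond bijectively.

The formulas do not depend on $z$. By the same induction, they define an action of
the permutation group of $\mu$ on $\PP$, and $\pi$ is the identity on $\PP_z$
whenever it is the identity on $z$.

b. Let $\fix(x)$ be the group of permutations of $\mu$ that are the identity on
$x$. A set $x$ \emph{supports} a $\PP$-name if every $\pi\in\fix(x)$ fixes that
name. A name is \emph{hereditarily symmetric} if it has a small support and all
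names appearing in it are hereditarily symmetric.

c. Fix a generic $G\subseteq\PP$. Let $V_1$ be the class of all $\dot a[G]$ with
$\dot a$ hereditarily symmetric.

As $\pi\,\fix(x)\,\pi^{-1}=\fix(\pi[x])$, the groups $\fix(x)$ for small $x$
generate a normal filter of subgroups. So $V_1$ is a symmetric extension, and
therefore a transitive model of $ZF$ with $V\subseteq V_1\subseteq V[G]$ ([Je],
Chapter 15). Every $\PP_z$-name is supported by $z$, so $V[G_z]\subseteq V_1$ for
small $z$.

\textbf{Claim 9:} a. Every sequence of ordinals of length $<\kappa$ in $V[G]$
belongs to $V[G_z]$ for some small $z$. In particular, this holds for subsets of
$\theta$ and of $\theta\times\theta$.

b. $V_1$ is closed under sequences of length $<\kappa$ from $V[G]$, and
$V_1\models DC_{<\kappa}$.

c. $V_1$ and $V$ have the same cardinals and the same $H(\theta)$.

\textbf{Proof:} a. Fix a name for the sequence, and for each entry a maximal
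antichain deciding it. By the $\theta^+$-cc, these antichains contain fewer than
$\kappa$ conditions in total. They therefore lie in a single $\PP_z$ with $z$
small, and $G_z$ determines the sequence.

b. Let $f:\gamma\to V_1$ be in $V[G]$, with $\gamma<\kappa$. In $V[G]$, choose a
hereditarily symmetric name for each $f(\alpha)$. By the $\theta^+$-cc, the chosen
names all occur in a list $(\dot a_i:i<\delta)\in V$ of hereditarily symmetric
names, with $\delta<\kappa$. These have a common small support, so
$(\dot a_i[G]:i<\delta)\in V_1$. Now $f$ is the composition of this sequence with
a function from $\gamma$ to $\delta$, which belongs to $V_1$ by (a). So
$f\in V_1$.

It follows that an instance of $DC_{<\kappa}$ in $V_1$ is also one in $V[G]$. It
has a solution there by the axiom of choice, and the solution belongs to $V_1$.

c. This holds for $V[G]$ by Claim 5(b,c), and $V\subseteq V_1\subseteq V[G]$.
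$\square$

\textbf{Main Claim 10:} No family in $V_1$ is $\theta$-mad in $V_1$.

\textbf{Proof:} Suppose that $\cA$ is such a family, with a hereditarily symmetric
name $\dot{\cA}$. By Claim 9(b), $\cA$ is also $\theta$-mad in $V[G]$. Choose
distinct $A_i\in\cA$ for $i<\theta$. By Claim 9(a), there is a small $x$ which
supports $\dot{\cA}$ and satisfies $(A_i:i<\theta)\in V[G_x]$.

By Claim 5(b) and Hypothesis 3, $V[G_x]$ has a measure $D$. Working in $V[G_x]$,
move $D$ by the increasing enumeration of $A_i$ to get a measure $D_i$ with
$A_i\in D_i$, and let
\[
U=\{B\subseteq\theta:\{i<\theta:B\in D_i\}\in D\}.
\]
Then $U$ is a measure of $V[G_x]$. Each $B\in U$ meets more than one $A_i$ in a set
of size $\theta$, so $U\cap\cA=\emptyset$.

Since $\PP_x$ forces that a measure exists, $U$ has a canonical name $\dot U$ which
$\PP_x$ forces to be a measure. Take a small $y\supseteq x$ with $|y|>|x|$, and let
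$t=(x,y,\dot U)$. By madness and Claim 6, some $A\in\cA$ satisfies
$|A\cap X_t|=\theta$, and then $A$ meets every member of $U$. By Claim 9(a), $A$
has a $\PP_z$-name $\dot A$ for some small $z\supseteq x$. Choose $p\in G$ forcing
in $\PP$ that:
\begin{itemize}
\item[$(**)$] $\dot{\cA}$ is $\theta$-almost disjoint,
$\dot{\cA}\cap\dot U=\emptyset$, $\dot A\in\dot{\cA}$, and $\dot A$ meets every
member of $\dot U$.
\end{itemize}
Enlarging $z$, we may assume that $p\in\PP_z$.

Let $\pi\in\fix(x)$ exchange $z\setminus x$ with a subset of $\mu\setminus z$, and
let $z'=\pi[z]$, so that $z\cap z'=x$. As $\pi$ fixes $\dot{\cA}$ and $\dot U$, the
condition $\pi p\in\PP_{z'}$ forces $(**)$ with the $\PP_{z'}$-name $\pi\dot A$ in
place of $\dot A$. Moreover,
\[
(\pi p)\res z=(\pi p)\res x=\pi(p\res x)=p\res x\subseteq p,
\]
so $p\cup\pi p$ is a condition by Claim 5(a).

Let $H\subseteq\PP$ be generic over $V$ with $p\cup\pi p\in H$, and put
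\[
W=\dot U[H],\qquad C=\dot A[H]\in V[H_z],\qquad C'=(\pi\dot A)[H]\in V[H_{z'}].
\]
Then $W$ is a measure of $V[H_x]$. By $(**)$, $C$ and $C'$ belong to a
$\theta$-almost disjoint family which is disjoint from $W$, and each of them meets
every member of $W$. Note that if $B\in\mathcal P(\theta)\cap V[H_x]$ and
$C\setminus\gamma\subseteq B$ for some $\gamma<\theta$, then $B\in W$. Otherwise
$\theta\setminus(B\cup\gamma)$ would be a member of $W$ that misses $C$.

\emph{Case I: $C=C'$.} Claim 7, applied to $C$ and $\theta\setminus C'$, gives
$C\in V[H_x]$. Hence $C\in W$, a contradiction.

\emph{Case II: $C\neq C'$.} Then $C\cap C'\subseteq\gamma$ for some
$\gamma<\theta$. Claim 7, applied to $C\setminus\gamma$ and $C'$, gives
$B\in V[H_x]$ with $C\setminus\gamma\subseteq B\subseteq\theta\setminus C'$. So $B$
is a member of $W$ that misses $C'$, again a contradiction. $\square$

Theorem 2 follows from Claim 9 and Main Claim 10. $\square$

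\textbf{Remark 11:} The proof never uses that $\theta$ is uncountable, and for
$\theta=\aleph_0$ the requirements on $\theta$ in Hypothesis 3 hold in $ZFC$. So
the same argument gives, for every regular uncountable $\kappa$ and without large
cardinals, a model of $ZF+DC_{<\kappa}$ with no infinite mad families. This
recovers the main result of [HwSh:1090].

For uncountable $\theta$, the large cardinal is used only to provide measures in
the models $V[G_x]$. The argument does not settle the question raised at the end
of [HwSh:1168]:

\textbf{Question} (Horowitz and Shelah)\textbf{:} Which large cardinals are needed
for a model of $ZF+DC_{\theta}$ in which $\theta$ is regular and uncountable and no
family is $\theta$-mad?

\bigskip
\textbf{\large References}

[He] Stephen H. Hechler, On the existence of certain cofinal subsets of
${}^{\omega}\omega$, Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part II
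(1974), 155--173.

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's
inaccessible away?, arXiv:1605.02419.

[HwSh:1145] Haim Horowitz and Saharon Shelah, $\kappa$-Madness and definability,
Math. Log. Quart. 68 (2022), 346--351.

[HwSh:1168] Haim Horowitz and Saharon Shelah, On the non-existence of
$\kappa$-mad families, Arch. Math. Logic 62 (2023), 1033--1039. Our references are
to the version of June 2019, arXiv:1906.09538.

[Je] Thomas Jech, Set Theory, third millennium edition, Springer, 2003.

[Ka] Asaf Karagila, Preserving Dependent Choice, arXiv:1810.11301.

[La] Richard Laver, Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing, Israel J. Math. 29 (1978), 385--388.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111.

[Sh:700] Saharon Shelah, Are $\mathfrak a$ and $\mathfrak d$ your cup of tea?,
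arXiv:math/0012170.

[Sh:1257] Saharon Shelah, Homogeneous forcing, arXiv:2603.17949.

[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. 330
(2018), 61--73.

\end{document}
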